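\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tran}{^\intercal}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\logit}{\operatorname{logit}}

\title{\Large Finite-Sample Exact Inference after Polyhedral Model Selection\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After randomized polyhedral selection, the most powerful selective p-value is a ratio of two Gaussian integrals over a polyhedron. The sampler of \citet{liu2023} approximates this ratio. It is exact only in the limit of infinitely many samples, and its cost has no polynomial bound in the dimension. We construct a p-value function from one annealed Markov path that starts at the observed lasso solution. It is exactly uniform for every computing budget, however poorly the chain mixes, and it inverts to an interval with exact coverage. With $n$ path points per standard error, it is within $O(n^{-1/2})$ of the ideal p-value at all null values simultaneously, and its power is within $O(n^{-1})$ of the ideal power at all alternatives. For $d$ selected variables this takes $\widetilde O(nd^5)$ operations, whatever the design and however rare the selection event. The power bound is optimal up to a factor $\sqrt{\log n}$ among procedures that use the polyhedron only through draws of one linear statistic. We also show that Liu's quasi-Monte Carlo estimator becomes exactly uniform when its random shift is computed from the data.
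\end{abstract}

\section{Introduction}

When the data have chosen the model, valid inference can be recovered by conditioning on that choice \citep{fithian2014}. For the lasso, the choice of variables and signs is a polyhedral event, and conditioning on it gives a truncated Gaussian pivot \citep{lee2016}. The resulting intervals can have infinite expected length \citep{kivaranovic2021}. Randomizing the selection \citep{tian2018} gives shorter intervals, but the pivot then contains Gaussian integrals over an orthant whose dimension $d$ is the size of the selected model. We call this pivot the \emph{ideal p-value}.

Existing methods give up either power or exactness. Data splitting and the pivot of \citet{panigrahi2024} are exact, but they condition on more than the selection, and no amount of computing recovers the lost power. \citet{liu2023} approximates the ideal p-value by separation of variables (SOV) and quasi-Monte Carlo (QMC), and reweights one batch of samples to obtain confidence intervals. At a finite sample size this approximation has no validity guarantee, and the relative variance of the SOV weight can grow exponentially with $d$.

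Our first contribution, Theorem~\ref{thm:main}, removes this trade-off. We run an annealed Markov path in both directions from the observed lasso solution and then condition on the path. Given the path, the test statistic follows an explicit exponential family, so the simulation error is part of the conditioning and cannot affect validity. Let $\kappa$ be the ratio of the information used for selection to the information held out; $\kappa=4$ when $80\%$ of the data are used for selection. With $n$ path points per standard error, the p-value function has uniform error $O(\sqrt{(1+\kappa)/n})$, and the loss of power is $O((1+\kappa)/n)$. Neither bound depends on the dimension, the polyhedron or the signal, and the running time is polynomial.

Our second contribution, Theorem~\ref{thm:qmc}, applies the same idea to the SOV method itself. One QMC point set, shifted so that it contains the observed lasso solution, gives exact inference for all contrasts. In fixed dimension its error can be made smaller than any power of the number of points.

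Section~\ref{sec:setup} describes the model and related work. Sections~\ref{sec:path} and~\ref{sec:sov} present the two methods, Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Inference after randomized lasso}\label{sec:setup}

\subsection{Randomized lasso and inference target}

Let $Y\sim\N(\mu,\sigma^2I)$ with $\sigma$ known, and let $X$ be a fixed design. For an independent $\omega\sim\N(0,\Omega)$, the randomized lasso is
\[
\hat\beta^\lambda=\operatorname*{argmin}_{\beta}\ \tfrac12\|Y-X\beta\|_2^2+\lambda\|\beta\|_1-\omega\tran\beta .
\]
Let $M$ be its support, let $d=|M|$, and assume that $X_M$ has full column rank. The target is $\beta=X_M^\dagger\mu$. Its least-squares estimator is $\hat\beta=X_M^\dagger Y$, which for fixed $M$ has covariance $\Sigma=\sigma^2(X_M\tran X_M)^{-1}$.

\subsection{Selection-adjusted distribution}

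Let $D$ be the diagonal matrix of the signs of $\hat\beta^\lambda_M$, and put $b=D\hat\beta^\lambda_M$. Let $s$ be the subgradient of the penalty and $r=X\tran(X_M\hat\beta-Y)$. The optimality condition reads $\omega=X\tran X_MD(b-D\hat\beta)+r+s$. Hence, as in \citet[Section 2.2]{liu2023}, the density of $(\hat\beta,b)$ given $(M,r,s)$ is proportional to
\begin{equation}\label{eq:model}
\varphi(\hat\beta;\beta,\Sigma)\,\varphi(b;\,b_0+B\hat\beta,\,H^{-1})\,\mathbf 1\{b\in\mathcal P\}.
\end{equation}
Here $\varphi$ denotes a Gaussian density, $\mathcal P$ is the positive orthant, $B=D$, and
\[
H=DX_M\tran X\Omega^{-1}X\tran X_MD,\qquad b_0=-H^{-1}DX_M\tran X\Omega^{-1}(r+s).
\]
We use only the form \eqref{eq:model}. Except in Section~\ref{sec:sov}, $\mathcal P$ may be any nonempty open polyhedron in $\R^d$ with $m$ constraints, and $B$ may be any matrix.

\subsection{CDF-based inference}

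Fix a contrast $\eta$, scaled so that $\eta\tran\Sigma\eta=1$. Put $\theta=\eta\tran\beta$ and $T=\eta\tran\hat\beta$. We remove the nuisance parameters by conditioning on $\beta^\perp=\hat\beta-\Sigma\eta T$, and we define
\[
Z=H^{1/2}(b-b_0-B\beta^\perp),\qquad a=H^{1/2}B\Sigma\eta,\qquad \kappa=\|a\|^2 .
\]
For data carving, where $\Omega=\kappa^{-1}\sigma^2X\tran X$, this agrees with the $\kappa$ of \citet{liu2023}. The conditional law $\PP_\theta$ of $(T,Z)$ has density proportional to
\begin{equation}\label{eq:TZ}
\varphi(t;\theta,1)\,\varphi(z;at,I)\,\mathbf 1\{z\in K\},\qquad K=H^{1/2}(\mathcal P-b_0-B\beta^\perp).
\end{equation}
Given $T=t$, the law of $Z$ is $\pi_t=\N(at,I)|_K$, which does not involve $\theta$. The density of $T$ is proportional to $e^{\theta t-\psi(t)}$, where
\[
\psi(t)=\frac{(1+\kappa)t^2}{2}-\Lambda(t),\qquad \Lambda(t)=\log\int_Ke^{t\,a\tran z}\varphi(z;0,I)\rd z .
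\]
Under $\pi_t$, the variable $a\tran Z$ has mean $\Lambda'(t)$ and variance $\Lambda''(t)$. By \citet{brascamp1976}, a density $e^{-f}$ on a convex set with $\nabla^2f\succeq I$ has covariance at most $I$. Therefore
\begin{equation}\label{eq:BL}
0\le\Lambda''\le\kappa,\qquad \psi''\ge1 .
\end{equation}
For a function $f$ and an interval $J$ containing $T$, write
\[
F_\theta(f,J)=\frac{\int_{J\cap(-\infty,T]}e^{\theta t-f(t)}\rd t}{\int_Je^{\theta t-f(t)}\rd t}.
\]
The ideal p-value is $p(\theta)=F_\theta(\psi,\R)$. It is the CDF derived in \citet[Section 2.3]{liu2023}, evaluated at the observed statistic. By the monotone likelihood ratio, its one-sided tests are uniformly most powerful in the model \eqref{eq:TZ}.

\subsection{Related work}

Other approximations to the ideal inference include the selective maximum likelihood method of \citet{panigrahi2023} and Markov chain samplers \citep{fithian2014,he2026}. One can make a Monte Carlo estimate conservative by adding its error bound. Losing only $\epsilon$ in power then takes order $\epsilon^{-2}$ draws, and validity rests on a mixing bound. Our method takes about $\epsilon^{-1}$ draws, and its validity does not depend on mixing.

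Starting a chain at the data to obtain a valid test is due to \citet{besag1989}. That construction treats one null value at a time, so inverting it needs a chain for each $\theta$; see \citet{dombowsky2026}. \citet{harrison2012} and \citet{glazer2024} reuse one sample for all $\theta$ and obtain conservative confidence sets, given independent draws from a proposal with computable weights. For rank-based Monte Carlo tests, a power loss inversely proportional to the number of draws is classical \citep{hall1989}.

The weights along our path are those of annealed importance sampling \citep{jarzynski1997,neal2001}, and the reversal identity behind exactness is of the type found by \citet{crooks1998}. \citet{grosse2015} start such a path from an exact sample, and \citet{andrieu2010} force a simulated system to contain a given point. What we add is the use of these ideas to produce one exact exponential family for all $\theta$, with a deterministic stopping rule and dimension-free bounds on its distance from the ideal inference.

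\section{Anchored path method}\label{sec:path}

\subsection{Construction}

Fix an integer $n\ge1$ and divide the line into cells $I_k=[k/n,(k+1)/n)$, $k\in\mathbb Z$. For each $k$, let $Q_k$ be any Markov kernel on $K$ that is reversible with respect to $\pi_{k/n}$. The kernels may depend on $(K,a,n)$ but not on $(T,Z)$.

Let $I_{k_0}$ be the cell containing $T$, and set $z_{k_0}=Z$. Generate the rest of the path outward, independently on the two sides:
\begin{equation}\label{eq:path}
z_k\sim Q_k(z_{k-1},\cdot)\quad(k>k_0),\qquad z_{k-1}\sim Q_k(z_k,\cdot)\quad(k\le k_0).
\end{equation}
No burn-in is needed, since $Z$ is itself a draw from $\pi_T$. Define
\begin{equation}\label{eq:psihat}
\hat\Lambda(t)=\int_0^ta\tran z_{\lfloor ns\rfloor}\rd s,\qquad \hat\psi(t)=\frac{(1+\kappa)t^2}{2}-\hat\Lambda(t).
\end{equation}
Only differences of $\hat\psi$ will be used.

The path is infinite, so we need a guarantee that its distant parts do not matter. Write $\Delta f(s)=f(s+1)-f(s)$. Call the cell $I_k$ \emph{regular} if
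\begin{equation}\label{eq:regular}
\Delta\hat\psi(s+u)-\Delta\hat\psi(s)\ge u-\tfrac12\qquad\text{for all } s\in\overline{I_k},\ u\in[0,1].
\end{equation}
The true $\psi$ satisfies this with a margin of $1/2$. Since $\Delta\hat\psi$ is linear on each cell, it suffices to check \eqref{eq:regular} at grid points. Partition the line into \emph{blocks}: each irregular cell is a block, and so is each maximal run of regular cells. Let $J$ be the block containing $T$. Our p-value function and its truncation at radius $\rho$ are
\[
\hat p(\theta)=F_\theta(\hat\psi,J),\qquad \hat p_\rho(\theta)=F_\theta\big(\hat\psi,\,J\cap[T-\rho,T+\rho]\big).
\]
On each cell $\hat\psi$ is quadratic, so the integrals in $\hat p_\rho$ are finite sums of Gaussian probabilities.

If every $Q_k$ is the identity, then $\hat p$ is the data splitting p-value, based on
\begin{equation}\label{eq:split}
\tilde\theta=(1+\kappa)T-a\tran Z\sim\N(\theta,1+\kappa).
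\end{equation}
Kernels that mix move $\hat p$ toward the ideal p-value.

\subsection{Exactness and accuracy}

A law is \emph{$W$-warm} for $\pi$ if its density with respect to $\pi$ is at most $W$. The accuracy statements use the following condition:
\begin{equation}\label{eq:mix}
\|\nu Q_k-\pi_{k/n}\|_{\mathrm{TV}}\le n^{-5}\quad\text{for every $k$ and every $\nu$ that is $n^6$-warm for $\pi_{k/n}$.}
\end{equation}
Section~\ref{sec:time} shows that it can always be met in polynomial time. Unless stated otherwise, $C$ denotes a universal constant.

\begin{theorem}[Exact and nearly ideal inference]\label{thm:main}
Let $K$, $a$ and $n$ be arbitrary, and put $\ep=(1+\kappa)/n$. For any reversible kernels $Q_k$:
\begin{enumerate}
\item[(a)] Under $\PP_\theta$, $\hat p(\theta)$ is exactly uniform on $(0,1)$. Almost surely, $\hat p$ is continuous and strictly decreasing in $\theta$, with limits $1$ and $0$.
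\item[(b)] For every even integer $\rho\ge12$, the function $\hat p_\rho$ is determined by at most $(2\rho+6)n$ kernel steps, and on every path
\[
\sup_{\theta\in\R}|\hat p_\rho(\theta)-\hat p(\theta)|\le\delta_\rho:=4e^{-\rho^2/32}.
\]
\end{enumerate}
If the kernels also satisfy \eqref{eq:mix}, then:
\begin{enumerate}
\item[(c)] For every $t\in\R$ and $x>0$,
\[
\PP\Big(\sup_{\theta\in\R}|\hat p(\theta)-p(\theta)|>x+3\ep\ \Big|\ T=t\Big)\le4e^{-2x^2/\ep}+C\ep .
\]
\item[(d)] For all $\theta,\theta_0\in\R$ and $\alpha\in(0,1)$,
\[
\big|\PP_\theta\big(\hat p(\theta_0)\le\alpha\big)-\PP_\theta\big(p(\theta_0)\le\alpha\big)\big|\le\frac{C\ep}{\min(\alpha,1-\alpha)^2}.
\]
\end{enumerate}
\end{theorem}

See Appendices~\ref{app:exact}--\ref{app:power} for the proof. Part (a) holds because, given the path and $J$, the density of $T$ is exactly proportional to $e^{\theta t-\hat\psi(t)}$ on $J$. By part (b), $\hat p$ can be evaluated to any prescribed precision with a deterministic error bound. The error in part (d) is the square of the error in part (c). The reason is that both tests have size exactly $\alpha$, so the first-order terms cancel.

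\subsection{Running time}\label{sec:time}

Write $K=\{z:A_i\tran z>c_i,\ i\le m\}$. The soft-threshold Dikin walk \citep{mangoubi2023} is the lazy Metropolis chain whose proposal at $z$ is Gaussian, centered at $z$, with covariance a small constant multiple of
\[
\frac1d\Big(I+\sum_{i\le m}\frac{A_iA_i\tran}{(A_i\tran z-c_i)^2}\Big)^{-1}.
\]
We use the following case of the main theorem of \citet{jiang2025}. For a Gaussian with identity covariance restricted to $K$, bounded or not, this walk is within total variation $\zeta$ of its target after $Cd(m+1)\log(W/\zeta)$ steps from any $W$-warm start.

Thus \eqref{eq:mix} holds when $Q_k$ consists of $O(d(m+1)\log(2n))$ steps of the walk, each costing $O((m+d)d^2)$ operations. The checks \eqref{eq:regular} take $O(\rho n)$ operations using running minima. We count real arithmetic, elementary functions, $\Phi$ and random draws at unit cost.

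\begin{corollary}[Polynomial time]\label{cor:time}
For the randomized lasso, there are kernels for which all of Theorem~\ref{thm:main} holds and the following is true for every $\delta\in(0,1)$. After
\[
O\big(n\,d^5\log(2n)\sqrt{\log(e/\delta)}\big)
\]
operations, each value $\hat p(\theta)$ can be computed to within $\delta$ in $O(n\sqrt{\log(e/\delta)})$ further operations. These bounds are deterministic and do not depend on $H$, $\Sigma$, the data or the probability of selection.
\end{corollary}

In particular, an exact level-$\alpha$ test with power within $\epsilon$ of the ideal needs only $n=O((1+\kappa)/(\alpha^2\epsilon))$ for $\alpha\le1/2$. Cheaper reversible kernels, such as random-scan Gibbs sampling or hit-and-run, retain parts (a) and (b).

\subsection{Confidence intervals}

By Theorem~\ref{thm:main}(a), the set
\[
\widehat{\mathcal C}_\alpha=\{\theta:\alpha/2\le\hat p(\theta)\le1-\alpha/2\}
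\]
is an interval with coverage exactly $1-\alpha$, and the root of $\hat p(\theta)=1/2$ is exactly median unbiased. Algorithm~\ref{algo} gives a version with a fixed budget. Its output contains $\widehat{\mathcal C}_\alpha$, and its coverage lies between $1-\alpha$ and $1-\alpha+4\delta_\rho$.

\begin{algorithm}[ht]
\caption{Confidence interval for $\eta\tran\beta$ from an anchored path}\label{algo}
\begin{algorithmic}
\Require Level $\alpha$, resolution $n$, even radius $\rho\ge12$ with $\delta_\rho<\alpha/2$.
\State Compute $T$, $Z$, $a$ and $K$ from the lasso solution.
\State Starting from $Z$, generate \eqref{eq:path} on the cells that meet $[T-\rho-3,T+\rho+3]$.
\State Form $\hat\psi$ up to a constant by \eqref{eq:psihat}, and find $J\cap[T-\rho,T+\rho]$ by \eqref{eq:regular}.
\Ensure The interval $\{\theta:\alpha/2-\delta_\rho\le\hat p_\rho(\theta)\le1-\alpha/2+\delta_\rho\}$.
\end{algorithmic}
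\end{algorithm}

On the rare event that $T$ is very close to an end of $J$, the interval is very long. To control the expected length, we intersect it with a wide splitting interval. Let $\mathcal C_\alpha$ be the ideal interval, defined from $p$ in the same way.

\begin{corollary}[Expected length]\label{cor:length}
Assume \eqref{eq:mix} and $\ep\le\alpha/2$, and let $w=\sqrt{1+\kappa}\,\Phi^{-1}(1-\ep/2)$. The interval $\widetilde{\mathcal C}=\widehat{\mathcal C}_{\alpha-\ep}\cap[\tilde\theta-w,\tilde\theta+w]$ has coverage at least $1-\alpha$, and for every $\theta$,
\[
\EE_\theta|\widetilde{\mathcal C}|\le\EE_\theta|\mathcal C_\alpha|+C\alpha^{-2}\ep\sqrt{(1+\kappa)\log(1/\ep)} .
\]
\end{corollary}

See Appendix~\ref{app:length} for the proof.

\section{Anchored separation-of-variable method}\label{sec:sov}

The path method needs one path for each contrast. When $d$ is small, a single QMC point set can serve all contrasts.

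Let $\mathcal P$ be the positive orthant, let $L$ be the lower Cholesky factor of $H^{-1}$, and put $\bar\Phi=1-\Phi$. For a value $x$ of $\hat\beta$, write $\mu(x)=b_0+Bx$. The SOV map of \citet{genz1992} is the bijection $S_x(u)=\mu(x)+Ly$ from $(0,1)^d$ to $\mathcal P$, where
\begin{equation}\label{eq:sov}
c_k=-\frac{\mu_k(x)+\sum_{j<k}L_{kj}y_j}{L_{kk}},\qquad \bar\Phi(y_k)=(1-u_k)\bar\Phi(c_k).
\end{equation}
Its inverse is explicit. Its weight is
\begin{equation}\label{eq:weight}
w_x(u)=\varphi(S_x(u);\mu(x),H^{-1})\,|\det\nabla S_x(u)|,
\end{equation}
which equals $\prod_k\bar\Phi(c_k)$. The \emph{periodized} SOV map first replaces each $u_k$ by $\Phi(\logit u_k)$, and its weight is again defined by \eqref{eq:weight}. Changes of variable of this kind are standard for lattice rules \citep{sloan1994}.

Take any points $v_1,\dots,v_N$ in the torus $\mathbb T^d=[0,1)^d$ and an independent uniform index $i^*$. In place of a random shift, use
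\[
V=S_{\hat\beta}^{-1}(b)-v_{i^*}\pmod 1,\qquad\text{and set}\qquad \hat h(x)=\frac1N\sum_{i=1}^Nw_x(V+v_i).
\]
One of the shifted points now corresponds to the observed $b$. For each contrast, define
\[
\check p(\theta)=\frac{\int_{-\infty}^T\varphi(t;\theta,1)\,\hat h(\beta^\perp+\Sigma\eta t)\rd t}{\int_\R\varphi(t;\theta,1)\,\hat h(\beta^\perp+\Sigma\eta t)\rd t}.
\]
Let $e_{N,r}$ be the worst-case integration error of $v_1,\dots,v_N$ over the unit ball of $C^r(\mathbb T^d)$.

\begin{theorem}[One point set for all contrasts]\label{thm:qmc}
\mbox{}
\begin{enumerate}
\item[(a)] For either map and every $N\ge1$, the density of $\hat\beta$ given $V$ is proportional to $\varphi(x;\beta,\Sigma)\hat h(x)$. Hence, for every contrast, $\check p$ is decreasing in $\theta$ and exactly uniform at the true $\theta$.
\item[(b)] For the periodized map, any integer $r\ge1$ and any $R<\infty$, there is a constant $C'$, depending on $r$, $R$ and the model \eqref{eq:model}, such that
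\[
|\check p(\theta)-p(\theta)|\le C'e_{N,r}
\]
for all shifts, all contrasts, and all $|\theta|\le R$ and $\|\hat\beta\|\le R$. For product grids, the error is therefore $O(N^{-s})$ for every $s>0$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:qmc} for the proof. If the points form a lattice, the shifted set does not depend on $i^*$, so $\check p$ is a deterministic function of $(\hat\beta,b)$. Part (a) also holds for digital shifts. The constant in part (b) can grow rapidly with $d$.

The same shift repairs the estimator in \citet[Section 3]{liu2023} directly. That estimator applies an SOV map to the null marginal law of $b$, and averages the Gaussian CDF of $T$ given $b$ with the SOV weights. Choose the shift $V$ as above, using that map. Given $V$, the vector $b$ equals the image of $V+v_i$ with probability proportional to its weight. The estimator is then the conditional CDF of $T$ given $V$, so it is exactly uniform under the null.

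\section{Lower bounds}\label{sec:lower}

An \emph{$N$-draw procedure} sees $\kappa$, $T$ and $a\tran Z$. It may request at most $N$ further independent draws of $a\tran Z'$ with $Z'\sim\pi_s$, at adaptively chosen levels $s$. It has no other access to $(K,a)$.

The path method with $Q_k(z,\cdot)=\pi_{k/n}$ is such a procedure. So is the single-batch estimator of \citet[Section 3.2]{liu2023} when it is given independent draws from its reference law, which is $\pi_T$.

\begin{proposition}[Limits of sampling]\label{prop:lower}
\mbox{}
\begin{enumerate}
\item[(a)] Let $\alpha\in(0,1)$ and $N\ge\kappa\ge2$. Consider an $N$-draw test of $\theta=0$ that has level at most $\alpha$ in every model \eqref{eq:TZ} with this $\kappa$. In some model with $d=2$, its power at $\theta=-1$ is at least $c_\alpha\kappa/N$ below that of the ideal test, where $c_\alpha>0$ depends only on $\alpha$.
\item[(b)] Fix $\kappa>0$, and consider an $N$-draw estimator of $p(\cdot)$ that draws only at the level $s=T$. In some model with $d=1$, given $T=0$, its uniform error is at least $N^{-1/(1+2\kappa)-o(1)}$ with probability at least $1/4$.
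\end{enumerate}
\end{proposition}

See Appendix~\ref{app:lower} for the proof. To compare with part (a), take $\rho\asymp\sqrt{\log n}$ and $N=(2\rho+6)n$ in Theorem~\ref{thm:main}, and reject when $\hat p_\rho(0)\le\alpha-\delta_\rho$. This test is valid and loses $O((1+\kappa)\sqrt{\log N}/N)$ in power for fixed $\alpha$. The dependence on both $N$ and $\kappa$ is therefore optimal up to $\sqrt{\log N}$.

Part (b) shows that reweighting one batch drawn at the observed data is polynomially slower whenever $\kappa>1/2$. At $\kappa=4$, its worst-case uniform error is at least $N^{-1/9-o(1)}$, while that of the path method is $N^{-1/2+o(1)}$.

\section{Conclusion}\label{sec:conclusion}

After randomized polyhedral selection, one can have exact coverage, power arbitrarily close to the ideal, and polynomial running time together. The device is to let the simulation pass through the observed data and then to condition on it.

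Three limitations remain. The cost grows linearly with $\kappa$, so the bounds do not cover the limit of no randomization. The lower bounds concern procedures that only sample, and they leave open a faster polynomial-time algorithm that uses the constraints explicitly. Finally, we have not optimized the constants or the power of $d$, and we report no numerical experiments.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:exact}

Let $\mathbb N_k$ be the measure on paths $\mathbf z=(z_j)_{j\in\mathbb Z}$ under which $z_k$ has the unnormalized law $\varphi(z;0,I)\mathbf 1_K(z)\rd z$ and the other states follow \eqref{eq:path} with $k_0=k$. For $t\in I_k$, the law of the path given $T=t$ is $e^{-\Lambda(t)}\mathbb M_t$, where
\[
\mathbb M_t(\mathrm d\mathbf z)=e^{t\,a\tran z_k}\,\mathbb N_k(\mathrm d\mathbf z).
\]
At $s=k/n$ we have
\[
e^{s\,a\tran z_{k-1}}\,\mathbb N_{k-1}=e^{s\,a\tran z_k}\,\mathbb N_k .
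\]
Indeed, by the reversibility of $Q_k$, both sides give the pair $(z_{k-1},z_k)$ the measure $e^{\Lambda(s)}\pi_s(\mathrm dz_{k-1})Q_k(z_{k-1},\mathrm dz_k)$. Both sides then generate the remaining states from this pair in the same way.

Applying this identity at each grid point between $0$ and $t$ gives $\mathbb M_t=e^{\hat\Lambda(t)}\mathbb N_0$. The joint law of $(T,\mathbf z)$ under $\PP_\theta$ is therefore proportional to
\[
e^{\theta t-\psi(t)}e^{-\Lambda(t)}\,\mathbb M_t(\mathrm d\mathbf z)\rd t=e^{\theta t-\hat\psi(t)}\rd t\;\mathbb N_0(\mathrm d\mathbf z).
\]
The partition into blocks is a function of $\mathbf z$ alone. So, given $\mathbf z$ and $J$, the density of $T$ is proportional to $e^{\theta t-\hat\psi(t)}\mathbf 1_J(t)$, and $\hat p(\theta)$ is its CDF at $T$. This proves uniformity.

The integrals are finite for all $\theta$, by Lemma~\ref{lem:trunc} and \eqref{eq:chain} below. Almost surely $T$ is interior to $J$. The odds of $\hat p(\theta)$ are the ratio of the integrals of $e^{\theta(t-T)-\hat\psi(t)}$ over the parts of $J$ to the left and to the right of $T$. As $\theta$ increases, the first decreases continuously from $\infty$ to $0$, and the second increases continuously from $0$ to $\infty$. \qed

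\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:trunc}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $J$ be an interval containing $T$, and let $f$ be a continuous function on $\R$ such that
\begin{equation}\label{eq:almost}
\Delta f(s')-\Delta f(s)\ge\tfrac12(s'-s-1)\quad\text{whenever } s\le s' \text{ and } [s,s'+1]\subset J.
\end{equation}
Then $e^{\theta t-f(t)}$ is integrable on $J$ for every $\theta$. For even $\rho\ge12$,
\[
\sup_\theta\big|F_\theta(f,J)-F_\theta(f,J\cap[T-\rho,T+\rho])\big|\le\delta_\rho .
\]
\end{lemma}

\begin{proof}
Translate so that $T=0$, and put $r=\rho/2$ and $q=e^{\theta t-f}\mathbf 1_J$. If $s$ and $s+1$ lie in $J$, then $q(s+1)=q(s)e^{\theta-\Delta f(s)}$. By \eqref{eq:almost}, $\Delta f\to\pm\infty$ along any unbounded end of $J$, which gives integrability. Since $r\ge6$,
\[
\gamma:=\sum_{j\ge r}e^{-j(j-3)/4}\le\sum_{j\ge r}e^{-j^2/8}\le2e^{-r^2/8}=\delta_\rho/2 .
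\]
We show that removing $(\rho,\infty)$ from $J$ changes $F_\theta$ by at most $\gamma$. We may assume $[0,\rho]\subset J$. Let $m_r=\int_r^{r+1}q$, and let $s\in[r,r+1)$.

Suppose first that $\Delta f(r)\ge\theta$. Then $\Delta f(s+i)-\theta\ge(i-1)/2$ for $i\ge0$, as long as $s+i+1\in J$. Summing over $0\le i<j$ gives $q(s+j)\le q(s)e^{-j(j-3)/4}$. Hence $\int_\rho^\infty q\le\gamma m_r$, and the removed part is at most a fraction $\gamma$ of the total mass.

Suppose instead that $\Delta f(r)<\theta$. Then $\Delta f(s-i)-\theta\le-(i-2)/2$ for $i\ge1$, as long as $s-i\in J$. Summing over $1\le i\le j$ gives $q(s-j)\le q(s)e^{-j(j-3)/4}$. Hence $\int_{-\infty}^0q\le\gamma m_r$, and $F_\theta$ lies in $[0,\gamma]$ both before and after the removal.

Condition \eqref{eq:almost} passes to subintervals and is invariant under $t\mapsto-t$. So removing $(-\infty,-\rho)$ afterwards changes $F_\theta$ by at most $\gamma$ again.
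\end{proof}

If $J$ is an irregular cell, then $\hat p_\rho=\hat p$. Otherwise, take $s\le s'$ in $J$ and write $s'=s+j+u$ with $j$ an integer and $u\in[0,1)$. Applying \eqref{eq:regular} at $s,s+1,\dots,s+j$ gives
\begin{equation}\label{eq:chain}
\Delta\hat\psi(s')-\Delta\hat\psi(s)\ge\tfrac j2+u-\tfrac12\ge\tfrac12(s'-s-1).
\end{equation}
So Lemma~\ref{lem:trunc} applies. The regularity of the cells that meet $[T-\rho,T+\rho]$ is determined by the increments of $\hat\psi$ on $[T-\rho-3,T+\rho+3]$. This interval meets at most $(2\rho+6)n+1$ cells, one of which is $I_{k_0}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}\label{app:acc}

Condition on $T=t$. We may assume $\ep\le1/16$, so that $n\ge16$ and $\kappa\le n/16$. Let $\rho$ be the smallest even integer with $\rho\ge12$ and $2\delta_\rho\le\ep$. Then $\rho\le C\sqrt{\log(1/\ep)}\le C\sqrt{\log n}$.

Consider one side of the path, and write $z_{(0)}=Z,z_{(1)},z_{(2)},\dots$ for its states in order. Put $\tau_0=t$. For $j\ge1$, let $\tau_j$ be the level $k/n$ of the kernel that produced $z_{(j)}$. Then $\tau_j$ lies in the closure of the cell of $z_{(j)}$, and $|\tau_{j+1}-\tau_j|\le1/n$. Define $\zeta_j=a\tran z_{(j)}-\Lambda'(\tau_j)$.

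Let $\zeta_0',\zeta_1',\dots$ be independent, where $\zeta'_j$ has the law of $a\tran Z'-\Lambda'(\tau_j)$ for $Z'\sim\pi_{\tau_j}$. By \eqref{eq:BL}, for all real $\gamma$,
\begin{equation}\label{eq:subg}
\log\EE e^{\gamma\zeta_j'}=\Lambda(\tau_j+\gamma)-\Lambda(\tau_j)-\gamma\Lambda'(\tau_j)\le\kappa\gamma^2/2 .
\end{equation}

\begin{lemma}[Decoupling]\label{lem:decouple}
There is a coupling under which $\max_{j\le l}|\zeta_j-\zeta'_j|\le1/n$, except with probability at most $5(l+1)n^{-3}$.
\end{lemma}

\begin{proof}
Divide $[-n,n]$ into $2n^2$ intervals of length $1/n$. Label step $j$ by the interval that contains $\zeta_j$, or by ``outside''.

Suppose that $z_{(j)}\sim\pi_{\tau_j}$. By \eqref{eq:subg}, the label ``outside'' has probability at most $2e^{-8n}\le n^{-3}$. The intervals of probability less than $n^{-5}$ have total probability at most $2n^{-3}$. On $\{|\zeta_j|\le n\}$, Taylor's formula and \eqref{eq:BL} give
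\[
\frac{\mathrm d\pi_{\tau_j}}{\mathrm d\pi_{\tau_{j+1}}}\le\exp\Big((\tau_j-\tau_{j+1})\zeta_j+\frac{\kappa}{2n^2}\Big)\le3 .
\]
So, given any of the remaining labels, the law of $z_{(j)}$ is $n^6$-warm for $\pi_{\tau_{j+1}}$. By \eqref{eq:mix}, the pair formed by this label and $z_{(j+1)}$ is within total variation $4n^{-3}$ of an independent pair with $z_{(j+1)}\sim\pi_{\tau_{j+1}}$.

Markov kernels do not increase total variation. By induction on $j$, the labels of steps $0,\dots,l$ are within $4ln^{-3}$ of the labels of $\zeta'_0,\dots,\zeta'_l$. Couple the labels optimally, and discard the event that one of the latter is ``outside''.
\end{proof}

\paragraph{Fluctuations of the path.}
For $|u|\le\rho+3$, put
\[
\xi(u)=\int_t^{t+u}\big(a\tran z_{\lfloor ns\rfloor}-\Lambda'(s)\big)\rd s ,
\]
so that $\hat\psi(t+u)=\psi(t+u)-\xi(u)+\text{constant}$. We treat $u\ge0$; the other side is symmetric.

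Let $V(u)$ be the integral over $[t,t+u]$ of the step function that equals $\zeta'_j$ on the cell of $z_{(j)}$. Apply Lemma~\ref{lem:decouple} with $l=(\rho+3)n$. Its failure probability is at most $C\rho n^{-2}\le C\ep$. When the coupling succeeds, $\xi-V$ is $2\ep$-Lipschitz, because $1/n\le\ep$ and $\Lambda'$ varies by at most $\kappa/n\le\ep$ on a cell.

Fix $u_0\ge0$. The increments of $V$ after $u_0$ over successive cells, or parts of cells, are independent. By \eqref{eq:subg}, an increment of length $\ell\le1/n$ has log moment generating function at most $\kappa\gamma^2\ell^2/2\le\ep\gamma^2\ell/2$. Hence
\[
\exp\big(\gamma(V(u)-V(u_0))-\ep\gamma^2(u-u_0)/2\big)
\]
is a supermartingale along the breakpoints. Use the maximal inequality for nonnegative supermartingales with $\gamma=\pm2x/\ep$. Since $V$ is linear between breakpoints, we get
\begin{equation}\label{eq:ville}
\PP\big(\exists u\ge u_0:\ |V(u)-V(u_0)|\ge x(1+u-u_0)\big)\le2e^{-2x^2/\ep}.
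\end{equation}

Apply \eqref{eq:ville} with $u_0=0$ and the given $x$. Apply it also with $u_0=0,1,\dots,\rho+2$ and $1/48$ in place of $x$. Do the same on the other side. The total failure probability is at most
\[
4e^{-2x^2/\ep}+4(\rho+3)e^{-1/(1152\ep)}+C\ep\le4e^{-2x^2/\ep}+C\ep .
\]
Outside this event, on $[-\rho-3,\rho+3]$:
\begin{enumerate}
\item[(i)] $|\xi(u)|\le\Xi\,(1+|u|)$, where $\Xi=x+2\ep$;
\item[(ii)] every increment of $\xi$ over an interval of length at most $1$ has size at most $3/24+2\ep\le1/4$.
\end{enumerate}

\paragraph{Comparison of the p-values.}
By \eqref{eq:BL}, $\Delta\psi(s+u)-\Delta\psi(s)\ge u$. Replacing $\psi$ by $\hat\psi$ changes this quantity by two increments of $\xi$ of length $u$. So (ii) shows that every cell meeting $J_\rho=[t-\rho,t+\rho]$ is regular, and $J\supset J_\rho$.

Put $p_\rho(\theta)=F_\theta(\psi,J_\rho)$. Let $A(\theta)$ and $A^+(\theta)$ be the integrals of $e^{\theta u-\psi(t+u)}$ over $[-\rho,0]$ and $[0,\rho]$. Let $\hat A$ and $\hat A^+$ be the same integrals with the extra factor $e^{\xi(u)}$. By (i),
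\[
\hat A(\theta)\le e^{\Xi}A(\theta-\Xi),\qquad \hat A^+(\theta)\ge e^{-\Xi}A^+(\theta-\Xi).
\]
These and the corresponding reverse bounds give, for all $\theta$,
\[
\logit p_\rho(\theta+\Xi)-2\Xi\le\logit\hat p_\rho(\theta)\le\logit p_\rho(\theta-\Xi)+2\Xi .
\]
The inverse of the logit is $\frac14$-Lipschitz. Also $|p_\rho'|\le\frac12$, because $p_\rho'$ is the covariance between an indicator and a variable of variance at most $1$. Hence $\sup_\theta|\hat p_\rho-p_\rho|\le\Xi$. Lemma~\ref{lem:trunc} applies to both $(\hat\psi,J)$ and $(\psi,\R)$, so
\[
\sup_\theta|\hat p-p|\le\Xi+2\delta_\rho\le x+3\ep . \qed
\]

\subsection{Proof of Theorem~\ref{thm:main}(d)}\label{app:power}

We may assume $\ep\le1$. Put $U=p(\theta_0)$, $\hat U=\hat p(\theta_0)$ and $\bar\alpha=\min(\alpha,1-\alpha)$. Define
\[
g(x)=\sup_t\PP\big(|\hat U-U|\ge x\mid T=t\big),\qquad \Gamma=\int_0^1xg(x)\rd x .
\]
Part (c) gives $g(x)\le4e^{-x^2/(2\ep)}+C\ep$ for $x>6\ep$, so $\Gamma\le C\ep$.

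The law of the path given $T$ does not depend on $\theta$. So the likelihood ratio of $\PP_\theta$ to $\PP_{\theta_0}$ is a function $\ell(U)$, where $\ell$ is a monotone probability density on $(0,1)$. Both $U$ and $\hat U$ are uniform under $\PP_{\theta_0}$. The difference to be bounded therefore equals
\[
\EE_{\theta_0}\big[(\ell(U)-\ell(\alpha))\,(\mathbf 1\{\hat U\le\alpha\}-\mathbf 1\{U\le\alpha\})\big].
\]
The indicators can differ only if $|\hat U-U|\ge|U-\alpha|$. Hence the absolute value of this expectation is at most
\begin{equation}\label{eq:loss}
\int_0^1|\ell(u)-\ell(\alpha)|\,g(|u-\alpha|)\rd u .
\end{equation}

We next bound $\ell'$. Let $t(u)$ be the quantile function of $T$ under $\PP_{\theta_0}$, and let $\mathcal I=1/t'$. The derivative $\mathcal I'(u)=\theta_0-\psi'(t(u))$ is decreasing, so $\mathcal I$ is concave and positive. Also $\ell(u)\propto e^{(\theta-\theta_0)t(u)}$, so $\ell'=(\theta-\theta_0)\ell/\mathcal I$.

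Suppose that $\theta<\theta_0$. For $v<u$, concavity gives $\mathcal I(v)\le\mathcal I(u)/(1-u)$, and hence $t(u)-t(v)\ge(u-v)(1-u)/\mathcal I(u)$. Using $e^y\ge y$,
\[
1\ge\int_0^u\ell(v)\rd v\ge\ell(u)\int_0^u\frac{|\theta-\theta_0|(u-v)(1-u)}{\mathcal I(u)}\rd v=\frac{u^2(1-u)}{2}\,|\ell'(u)| .
\]
The case $\theta>\theta_0$ is symmetric. In both cases $|\ell'(u)|\le2u^{-2}(1-u)^{-2}$, which is at most $32/\bar\alpha^2$ when $|u-\alpha|\le\bar\alpha/2$. This range contributes at most $64\Gamma/\bar\alpha^2$ to \eqref{eq:loss}.

On the remaining range we use $\int\ell=1$ and $\ell(\alpha)\le1/\bar\alpha$. Since $g$ is nonincreasing, the contribution is at most
\[
g(\bar\alpha/2)+\frac2{\bar\alpha}\int_{\bar\alpha/2}^1g(x)\rd x\le\frac{8\Gamma}{\bar\alpha^2}+\frac{4\Gamma}{\bar\alpha^2}. \qed
\]

\subsection{Proof of Corollary~\ref{cor:length}}\label{app:length}

By \eqref{eq:TZ}, $T$ given $Z$ is Gaussian with mean $(\theta+a\tran Z)/(1+\kappa)$ and variance $1/(1+\kappa)$. This proves \eqref{eq:split}, and the coverage follows from a union bound.

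We use the identity $\EE_\theta|\widetilde{\mathcal C}|=\int\PP_\theta(\theta_0\in\widetilde{\mathcal C})\rd\theta_0$ of \citet{pratt1961}. The monotone density $\ell$ of Appendix~\ref{app:power} is at most $4/\alpha$ on $[\alpha/4,1-\alpha/4]$. Together with Theorem~\ref{thm:main}(d), this gives
\[
\PP_\theta(\theta_0\in\widehat{\mathcal C}_{\alpha-\ep})\le\PP_\theta(\theta_0\in\mathcal C_\alpha)+C\ep/\alpha^2 .
\]
So the range $|\theta_0-\theta|\le2w$ contributes at most $\EE_\theta|\mathcal C_\alpha|+Cw\ep/\alpha^2$. By \eqref{eq:split}, the remaining range contributes at most
\[
2\int_w^\infty\bar\Phi\big(y/\sqrt{1+\kappa}\big)\rd y\le\ep\sqrt{1+\kappa}.
\]
Finally, $w\le C\sqrt{(1+\kappa)\log(1/\ep)}$. \qed

\subsection{Proof of Theorem~\ref{thm:qmc}}\label{app:qmc}

(a) By \eqref{eq:model} and \eqref{eq:weight}, the density of $(\hat\beta,S_{\hat\beta}^{-1}(b))$ is proportional to $\varphi(x;\beta,\Sigma)w_x(u)$. Shifts preserve Lebesgue measure on $\mathbb T^d$. So the density of $(\hat\beta,i^*,V)$ is proportional to $\varphi(x;\beta,\Sigma)w_x(v+v_i)/N$. Summing over $i$ proves the first claim. Given also $\beta^\perp$, the statistic $T$ has a one-parameter exponential family density, and $\check p(\theta)$ is its CDF at $T$.

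(b) Put $\xi_k=\logit u_k$. For the periodized map, \eqref{eq:sov} becomes $y_k=y(c_k,\xi_k)$, where the function $y$ is defined by
\[
\bar\Phi(y(c,\xi))=\bar\Phi(c)\,\bar\Phi(\xi).
\]
The weight is
\[
w_x(u)=\prod_{k=1}^d\bar\Phi(c_k)\,\Phi'(\xi_k)\,(2+2\cosh\xi_k).
\]
The hazard rate $\chi=\Phi'/\bar\Phi$ is increasing, and it satisfies $0<\chi(s)\le1+|s|$ and $\chi'(s)=\chi(s)(\chi(s)-s)$. Since $y\ge\max(c,\xi)$,
\begin{equation}\label{eq:hazard}
\partial_cy=\frac{\chi(c)}{\chi(y)}\in(0,1],\qquad \partial_\xi y=\frac{\chi(\xi)}{\chi(y)}\in(0,1].
\end{equation}
In particular $|y|\le|y(0,0)|+|c|+|\xi|$.

The polynomials in $c,\xi,y,\chi(c),\chi(\xi),\chi(y),\partial_cy,\partial_\xi y$ are closed under differentiation. So every derivative of $y$ has polynomial growth. By the chain rule, every $\xi$-derivative of $\prod_k\bar\Phi(c_k)$ is bounded by a polynomial in $\|x\|$ and $\|\xi\|$. As $\partial_{u_k}=(2+2\cosh\xi_k)\partial_{\xi_k}$, each $u$-derivative of $w_x$ of order at most $r$ is bounded by
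\[
C_r(1+\|x\|)^{C_r}\prod_{k=1}^d e^{C_r|\xi_k|-\xi_k^2/2},
\]
where $C_r$ depends on $r$ and the model. This bound tends to zero at the boundary of the cube. Hence $w_x\in C^\infty(\mathbb T^d)$, and its $C^r$ norm grows at most polynomially in $\|x\|$.

Let $h(x)=\int w_x$, which is the Gaussian probability of $\mathcal P$. The $C^r$ norm is shift invariant, so $|\hat h(x)-h(x)|$ is at most $e_{N,r}$ times a polynomial in $\|x\|$. The ideal p-value is $\check p$ with $h$ in place of $\hat h$. With both functions evaluated at $\beta^\perp+\Sigma\eta t$, this gives
\[
|\check p(\theta)-p(\theta)|\le\frac{\int\varphi(t;\theta,1)\,|\hat h-h|\rd t}{\int\varphi(t;\theta,1)\,h\rd t}.
\]
On the stated compact set, the numerator is $O(e_{N,r})$. The denominator is continuous and positive, so it is bounded below.

For the grid with $N=l^d$ points, the integration error is the sum of the Fourier coefficients over $l\mathbb Z^d\setminus\{0\}$. Thus $e_{N,r}=O(l^{-r})=O(N^{-r/d})$ for every $r>d$. \qed

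\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

(a) Take $a=(\sqrt{\kappa-1},1)$ and $K_u=\{z:z_2>u\}$, with $u\in\{0,\nu\}$ and $\nu=\frac12\sqrt{\kappa/N}\le\frac12$. In model $u$, the density of $T$ is proportional to $\varphi(t;\theta,1)\Phi(t-u)$, which does not involve $\kappa$.

Under $\pi_s$, we have $a\tran Z'=\sqrt{\kappa-1}\,Z_1'+Z_2'$, where $Z'_1\sim\N(s\sqrt{\kappa-1},1)$ is independent of $Z'_2$. By \eqref{eq:hazard}, the two laws of $Z_2'$ can be coupled to within $\nu$. By convexity, the Kullback--Leibler divergence between the two laws of one draw is at most $\nu^2/(2(\kappa-1))\le\nu^2/\kappa$. Given $T$, the test sees at most $N+1$ draws. By the chain rule and Pinsker's inequality, its observations in the two models are within total variation $1/2$. So its rejection probabilities given $T=t$ satisfy $|\phi_0(t)-\phi_\nu(t)|\le1/2$.

The ideal test in model $u$ is $\phi^*_u=\mathbf 1\{T\le q_u\}$, where $q_u$ is the null $\alpha$-quantile. The function $\partial_u\log\Phi(t-u)$ is strictly increasing in $t$, so $q_u$ has a positive continuous derivative in $u$. Hence $q_\nu-q_0\ge c\nu$, where $c>0$ denotes a constant depending only on $\alpha$.

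Let $\ell_u(t)\propto e^{-t}$ be the likelihood ratio of $\theta=-1$ to $\theta=0$. Since the test has level at most $\alpha$, its loss of power in model $u$ is at least
\[
\EE_0\big[\,|\ell_u(T)-\ell_u(q_u)|\;|\phi_u^*(T)-\phi_u(T)|\,\big].
\]
On the middle third of $(q_0,q_\nu)$, we have $\phi_0^*=0$ and $\phi_\nu^*=1$, so the two values of $|\phi_u^*-\phi_u|$ sum to at least $1/2$. On that set, both null densities are at least $c$, and $|\ell_u(t)-\ell_u(q_u)|\ge c\nu$. The two losses therefore sum to at least $c\nu^2$.

(b) Take $a=\sqrt\kappa$, and compare $K=\R$ with $K=(-\infty,L)$, where $\bar\Phi(L)=1/(2N+2)$. Given $T=0$, the $N+1$ draws in the two models are within total variation $1/2$.

Let $\theta\ge0$ and $L'=(L-\sqrt\kappa\,\theta)/\sqrt{1+\kappa}$. The ideal p-value is $\bar\Phi(\theta)$ in the first model. In the second it is
\[
\frac{\int_{-\infty}^0\varphi(t;\theta,1)\,\Phi(L-\sqrt\kappa\,t)\rd t}{\Phi(L')}\ge\bar\Phi(\theta)\,\frac{\Phi(L)}{\Phi(L')} .
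\]
So the two p-values differ by at least $\bar\Phi(\theta)(\bar\Phi(L')-\bar\Phi(L))$.

Choose $\theta=\sqrt\kappa\,L/(1+2\kappa)$. Then $L'=\sqrt{1+\kappa}\,L/(1+2\kappa)$ and $\theta^2+L'^2=L^2/(1+2\kappa)$. Since $L^2=(2+o(1))\log N$, the difference is at least $N^{-1/(1+2\kappa)-o(1)}$. In one of the two models, the estimator errs by at least half of this amount with probability at least $1/4$. \qed

\end{document}
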